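# A Pseudogap at Arbitrarily Weak Attraction in the Self-Consistent T-Matrix Theory of the 2-D Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the fully self-consistent T-matrix equations of the 2-D attractive Hubbard model rigorously at weak coupling, on the infinite lattice and away from half filling. All pair momenta and frequencies are kept. With $T_0$ the BCS temperature, we prove: 1) a normal-state solution exists down to any power of $T_0$, and its Green's function has a closed form with relative error $O(|U|^{3/2})$; 2) a V-shaped pseudogap opens in the density of states at $T_0$, and its width obeys a universal gap equation; 3) below $T_0$ the T-matrix at zero momentum and frequency is exponentially large in $1/T$, but finite. We also prove that 4) no solution satisfies the Thouless criterion at $T>0$, whatever the coupling.

---

In a two-dimensional superconductor pairs can form before they order, and the attractive Hubbard model is the simplest setting in which to ask what they do to the electronic spectrum. Rodríguez-Núñez *et al.* [1] solved the self-consistent T-matrix equations numerically at $U/t=-4$. They reported a partly developed pseudogap in the density of states (DOS) and a divergence of the T-matrix near $T/t=0.16$. Later work has been divided. A momentum-averaged calculation found no pseudogap [2], and Fermi-liquid behavior seemed to return at weak coupling and finite density [3]. Calculations for the continuum gas do show a pseudogap [4]. Vilk and Tremblay argued that theories of this kind cannot split the quasiparticle peak [5].

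The closest analytical work is that of Tchernyshyov [6]; see also [7]. He assumed that slow, nearly uniform pair fluctuations dominate the self-energy and obtained Eqs. (4), (5) and (22) below. These formulas are his. To our knowledge it has not been proved that the full equations have a solution below $T_0$, or that they reduce to this form. For the Hubbard Hamiltonian itself, Grover has proved a gap at every chemical potential when $|U|>8(1+\sqrt2)t$ [8], but his method does not reach a weakly coupled Fermi sea. Here we prove existence, control all the discarded modes, and determine the onset, width and depth of the T-matrix pseudogap at arbitrarily weak attraction.

Set $t=1$, $g=-U>0$ and $\xi_k=-2\cos k_1-2\cos k_2-\mu$, where $\mu$ includes the Hartree shift. Write $K=(k,\omega)$ and $Q=(q,\nu)$ for momenta with fermionic and bosonic Matsubara frequencies. Let $|Q|=|q|+|\nu|$, with $|q|$ measured on the torus, and let $\int_K=T\sum_\omega\int d^2k/(2\pi)^2$. With $\Gamma$ the T-matrix, the equations of Ref. [1] are

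$$G(K)^{-1}=i\omega-\xi_k-\Sigma(K),\qquad \chi(Q)=\int_KG(K)G(Q-K),\tag{1}$$

$$\Gamma=\frac{U}{1+U\chi}=-g-D,\qquad D=\frac{g^2\chi}{1-g\chi},\qquad \Sigma(K)=-\int_QD(Q)G(Q-K).\tag{2}$$

We call $\Sigma$ *causal* if it is bounded, continuous and even in $k$, obeys $\Sigma(k,-\omega)=\overline{\Sigma(k,\omega)}$, and continues analytically to the upper half-plane with $\operatorname{Im}\Sigma\le0$. The continuation is unique, because the Matsubara points violate the Blaschke condition. Then $G=\int A_k(dE)/(i\omega-E)$ with probability measures $A_k$, so $|G|\le1/|\omega|$. The DOS $N(dE)$ is the momentum average of $A_k$. Since $G(-K)=\bar G(K)$,

$$|\chi(Q)|\le\chi(0),\qquad \psi(Q)\equiv\chi(0)-\operatorname{Re}\chi(Q)=\tfrac12\int_K|G(K)-G(K-Q)|^2.\tag{3}$$

A *normal solution* is a causal solution with $\delta\equiv1-g\chi(0)>0$. We have $\Gamma(0)=U/\delta$, so $\delta=0$ is the Thouless criterion.

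For $0<|\mu|<4$ let $N_0$ be the free DOS per spin at $\mu$. The free bubble at $Q=0$ is $\chi_0(T)=N_0\ln(1/T)+\text{const}+o(1)$, and $T_0$ is defined by $g\chi_0(T_0)=1$. Three functions enter the results:

$$\mathcal G(z;\Delta)=\frac uz,\qquad u=\frac{2|z|}{|z|+\sqrt{|z|^2+4\Delta^2}},\tag{4}$$

$$F(x)=\frac{2|x|}{\pi}\int_0^{\pi/2}\Big(1-\tfrac14x^2\sin^2\alpha\Big)_+^{1/2}d\alpha,\tag{5}$$

$$\Phi(y)=\sum_{n\in\mathbb Z}\int dx\Big[\frac1{r^2}-\frac4{(r+\sqrt{r^2+4y^2})^2}\Big],\qquad r^2=x^2+(2n+1)^2\pi^2.\tag{6}$$

The profile $F$ behaves as $|x|$ near zero, equals $4/\pi$ at $|x|=2$, and tends to 1. The function $\Phi$ is continuous and strictly increasing from $\Phi(0)=0$, and

$$\Phi(y)=\ln\frac{y\,e^{\gamma+1/4}}{\pi}+o(1)\qquad(y\to\infty).\tag{7}$$

To see this, replace the second term of (6) by $1/(r^2+y^2)$, which gives the BCS value $\ln(ye^\gamma/\pi)+o(1)$. The difference is a Riemann sum tending to $\int_0^\infty r\,dr\,[(r^2+1)^{-1}-4(r+\sqrt{r^2+4})^{-2}]=1/4$.

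Define $\Delta_*(T)=0$ for $T\ge T_0$, and by the gap equation $\Phi(\Delta_*/T)=\ln(T_0/T)$ for $T<T_0$. Then $\Delta_*(0)=\pi e^{-\gamma-1/4}T_0\approx1.37\,T_0$.

**Theorem 1.** *Fix $0<|\mu|<4$, $p>1$ and $0<\theta<1$. For all sufficiently small $g$ and all $T_0^p\le T\le T_0^{1/2}$, Eqs. (1) and (2) have a normal solution with the following properties. All limits are for $g\to0$, uniformly in $T$.*

*1) There are a real function $e_k=\xi_k+O(g^{7/4})$ and a number $\Delta=\Delta_*(T)+o(T_0)$ such that, for all $K$,*

$$G(K)=[1+O(g^{3/2})]\,\mathcal G(i\omega-e_k;\Delta).\tag{8}$$

*2) Let $I$ be a bounded interval. For $T\ge T_0$ the DOS is flat: $N(TI)/(N_0T)\to|I|$. For $T\le\theta T_0$ it has a pseudogap:*

$$\frac{N(\Delta I)}{N_0\Delta}\to\int_IF(x)\,dx,\qquad \frac{N([-\pi T,\pi T])}{2\pi T}\le C\,\frac T{T_0}\ln\Big(2+\frac{T_0}T\Big).\tag{9}$$

*In the latter range, $A_k$ at $e_k=0$ tends, in units of $\Delta$, to a semicircle of radius 2.*

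*3) For $T\le\theta T_0$,*

$$c/T\le\ln|\Gamma(0)/U|\le C/(gT).\tag{10}$$

*The same holds for every solution joined to $\Sigma=0$ by a path of normal solutions with couplings in $[0,g]$, continuous in the norm $\sup|\Sigma|+\sup|\nabla_k\Sigma|$.*

At $T=T_0^p$ the second bound in (9) is exponentially small in $1/g$. The proof switches on a coupling $\lambda\in[0,g]$ at fixed $T$, and shows that solutions cannot leave a set of self-energies with the required form. We first check that the equations preserve causality.

**Lemma 1.** *Let $\Sigma$ be causal and $\lambda\chi(q,0)<1$. Then $\chi(q,0)\ge0$. With $D$ taken at coupling $\lambda$, the function $-T\sum_\nu D(q,\nu)G(q-k,\nu-\omega)$ continues to the upper half-plane with nonpositive imaginary part.*

*Proof.* The frequency sum gives $\chi(q,\nu)=\int m(d\Omega)\,\Omega/(\Omega-i\nu)$, where the kernel is 1 at $\nu=0$. Here $m$ is the image under $\Omega=E+E'$ of the positive measure

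$$\frac{1-n_F(E)-n_F(E')}{E+E'}\,A_k(dE)A_{q-k}(dE')\frac{d^2k}{(2\pi)^2}.$$

In particular $\int|\Omega|\,dm\le1$. Let $\alpha$ be the mass of $m$ away from $\Omega=0$, so that $\lambda\alpha<1$, and let $s(\zeta)=\int_{\Omega\ne0}dm/(\Omega-\zeta)$. At $\zeta=i\nu\ne0$ we have $\chi=\alpha+\zeta s$, and hence

$$\frac{\chi}{1-\lambda\chi}=\frac{\alpha}{1-\lambda\alpha}+\zeta s_1,\qquad s_1=\frac{1}{(1-\lambda\alpha)\,[(1-\lambda\alpha)/s-\lambda\zeta]}.$$

If $\alpha>0$, then $s_1$ maps the upper half-plane into itself and $-iy\,s_1(iy)\to\alpha/(1-\lambda\alpha)$. If $\alpha=0$, then $s_1=0$. Thus $\chi/(1-\lambda\chi)$ has the same representation as $\chi$, with a positive measure $m_1$. A nonnegative atom at $\Omega=0$ extends it to $\nu=0$.

Moreover $\int dm_1\,\Omega^2/(\Omega^2+y^2)=O(1/y)$, so $m_1$ has a finite logarithmic moment and we may sum over $\nu$ under the integral. The result is

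$$\lambda^2\iint m_1(d\Omega)A_{q-k}(dE)\,\frac{\Omega\,[n_B(\Omega)+n_F(E)]}{i\omega+E-\Omega},$$

whose numerator is nonnegative. ∎

We now define the set. Let $L=\ln(1/T_0)\asymp1/g$, $\eta=L^{-3/2}$, $b=L^{-7/4}$ and $q_0=T^5$. Constants in $\lesssim$ depend only on $\mu$ and $p$. The symbol $\partial$ denotes either $\nabla_k$ or the difference quotient between neighboring frequencies. From here on $\delta=1-\lambda\chi(0)$.

For causal $\Sigma$ with $\delta>0$, we separate the static modes in the disc $|q|\le q_0$:

$$D_0\bar G(K)=T\!\int_{|q|\le q_0}\!\frac{d^2q}{(2\pi)^2}D(q,0)\bar G(k-q,\omega),\qquad \Delta^2=D_01,\qquad R=-\Sigma-D_0\bar G.\tag{11}$$

By Lemma 1 the kernel of $D_0$ is nonnegative. Let $\mathcal O$ be the set of pairs $(\Sigma,\lambda)$, with $\Sigma$ causal and $C^1$ in $k$, for which

$$\delta>e^{-1/T^2},\quad\Delta<T_0^{1/2},\quad\sup|R|<b,\quad\sup|\partial R|<\eta,\quad\sup|\nabla_k\Sigma|<1/T.\tag{12}$$

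*We claim that every solution in the closure of $\mathcal O$ lies in $\mathcal O$.* This is trivial for $\lambda=0$, so take $\lambda>0$.

We begin with the one-particle Green's function. Put

$$e_k=\xi_k-\operatorname{Re}R(k,\pi T),\qquad \rho(K)=|i\omega-e_k|,\qquad \Lambda=T+\Delta,\qquad w=\frac1{\rho(\rho+\Delta)}.$$

Since $R(k,-\omega)=\bar R(k,\omega)$, Eq. (12) gives $|R(K)-\operatorname{Re}R(k,\pi T)|\le2\eta|\omega|$. It also gives $|\nabla G|\lesssim T^{-3}$, so $|D_0\bar G-\Delta^2\bar G|\lesssim T^2$. Therefore

$$z\equiv G^{-1}-\Delta^2\bar G=i\omega-\xi_k+R+O(T^2)=i\omega-e_k+O(\eta|\omega|).$$

The product $zG=1-\Delta^2|G|^2$ is real, and causality makes it positive. Solving this quadratic equation gives $G=\mathcal G(z;\Delta)$ exactly. Since $|\nabla_z\mathcal G|\lesssim|\mathcal G|/|z|$, Eq. (8) follows, and

$$|G|\asymp\frac1{\rho+\Delta},\qquad u=1-\Delta^2|G|^2\asymp\frac\rho{\rho+\Delta}\gtrsim T.\tag{13}$$

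Next let $M=\sup|\nabla G|/w$, which is finite. Dyson's equation gives $\nabla G=-G^2(\nabla R-\nabla\xi+D_0\nabla\bar G)$, and $w$ changes by a factor $1+O(T^4)$ over a distance $q_0$. Hence

$$|\nabla G|/w\le Cu+(1-u)(1+CT^4)M\le M-\tfrac12u\,(M-2C).$$

As $u$ is bounded away from zero, $M\le2C$. A frequency step changes $z$ by $O(T)$ and $\rho$ by a bounded factor. Use the bound on $\nabla_z\mathcal G$ when $\rho$ exceeds a large multiple of $T$, and (13) otherwise. This yields

$$|\partial G|\lesssim w\lesssim\min\{\rho^{-2},(\rho\Lambda)^{-1}\}.\tag{14}$$

In particular $|\nabla\Sigma|\lesssim\eta+\Delta/T\ll1/T$, which is the last condition in (12).

We turn to the bubble at $Q=0$. For a small fixed $c_0$, use coordinates $(\xi,\sigma)$ on $|\xi|\le2c_0$, with $\sigma$ the arc length along the Fermi curve. There $e=\xi+O(b)$ and $\partial_\xi e=1+O(\eta)$. So on $[-c_0,c_0]$ the level densities of $e$ and $\xi$ agree up to a factor $1+O(\eta)$, and $\int_K\rho^{-2}=\chi_0(T)+O(\eta L)$.

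The function $\rho^{-2}-|\mathcal G(i\omega-e;\Delta)|^2$ lies between 0 and $\min\{\rho^{-2},2\Delta^2\rho^{-4}\}$. In its integral we may thus replace the level density by $N_0$, at a cost $O(\eta L+\Delta)$. Using (8), we get $\chi(0)=\chi_0(T)-N_0\Phi(\Delta/T)+o(1)$, that is,

$$\frac\delta\lambda=\frac1\lambda-\frac1g+N_0\Big[\Phi(\Delta/T)-\ln\frac{T_0}T\Big]+o(1).\tag{15}$$

By (3), $|D(Q)|\le[\delta/\lambda+\psi(Q)]^{-1}$. If $\Delta\ge T_0^{1/2}/2$, then (7) and (15) give $\delta/\lambda\ge1$. This forces $\Delta^2\le Tq_0^2$, a contradiction. The second condition in (12) follows.

The other pair momenta require the geometry of the Fermi curve. Let $B_s=\{K:\rho(K)\le s\}$, measured with $\int_K$, and let $\varepsilon(q)=\min\{\eta,b/|q|\}$.

**Lemma 2.** *For $s'\le c_0$ we have $|B_{s'}|\lesssim s'^2$, and the part of $B_{s'}$ with $k$ in a disc of radius $x$ has measure $\lesssim s'^2x$. If also $s\ge s'$, then*

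$$|B_{s'}\cap(B_s+Q)|\lesssim s'^2\min\{1,\,(s/|Q|+\varepsilon(q))^{1/2}\}.\tag{16}$$

*Proof.* At fixed $\sigma$, both $\xi$ and $\omega$ range over lengths $O(s')$. This gives the first two bounds.

The Fermi curve $k(\sigma)$ is convex and centrally symmetric. Its curvature is proportional to $\mu(1-\cos k_1\cos k_2)$ and never vanishes. Put $h_q(k)=(\xi_k-\xi_{k-q})/|q|$, extended by $\hat q\cdot\nabla\xi$ at $q=0$.

Along the curve, $h_q$, $h_q'$ and $h_q''$ have no common zero. Indeed, for $q\ne0$, $h_q=h_q'=0$ means that $k-q$ lies on the curve with its normal parallel to that at $k$. Then $k-q=-k$, the two curves touch with opposite curvatures, and $h_q''\ne0$. At $q=0$ the zeros are simple, again by nonzero curvature. By compactness in $(|q|,\hat q,\sigma)$, the set where $|h_q(k(\sigma))|\le y$ has length $\lesssim y^{1/2}$, uniformly in $q$.

If $|\nu|\ge|q|$, either the intersection in (16) is empty or $s/|Q|\ge1/4$. Otherwise, a point of the intersection satisfies $|\xi_k-\xi_{k-q}|\le2s+\min\{\eta|q|,2b\}$ and lies within $O(s'+b)$ of $k(\sigma)$. Hence $|h_q(k(\sigma))|\lesssim s/|Q|+\varepsilon(q)$, which proves (16). ∎

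There are $O(L)$ nonempty dyadic shells below $c_0$. Summing over them gives, uniformly in $K$, for $x\le c_0$ and $j=1,2$,

$$\int_{|q|\le x}\!\frac1{\rho(K-Q)^2}\lesssim Lx,\qquad\int_{|Q|\le x}\!\frac1{\rho(K-Q)}\lesssim x^2,\qquad\int_Q\frac{|q|^{-1/2}(1+|\nu|)^{-1/2}}{\rho(K-Q)^j}\lesssim L^{j-1}.\tag{17}$$

In the middle integral the shells $s\le x$ contribute $\sum_s sx$, and the rest contributes $x^3/x$. For $x<2\pi T$ only $\nu=0$ occurs, and $\rho\ge\pi T$ suffices. Similarly,

$$|\chi(Q)|\lesssim\chi^\sharp(Q)\equiv\int_K\frac1{\rho(K)\rho(K-Q)}\lesssim\frac{\ln(2+1/|Q|)+L\,\varepsilon(q)^{1/2}}{(1+|\nu|)^{1/2}}.\tag{18}$$

Here a pair of shells $s'\le s\le c_0$ contributes $s'/s$ times the minimum in (16). The region where one $\rho$ exceeds $c_0$ contributes $O(\ln(2+|\nu|)/(1+|\nu|))$. By (18) we can fix $a\in(0,1/4)$ so small that $\lambda|\chi(Q)|\le1/2$ whenever $|Q|\ge T_0^a$.

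For the remaining pair momenta we show that

$$\psi(Q)\gtrsim\min\{1,|Q|^2/\Lambda^2\}\quad(|Q|\le T_0^a),\qquad\psi(q,0)\lesssim Lq^2/\Lambda^2.\tag{19}$$

The upper bound follows from (3), (14) and $\int_Kw^2\lesssim L/\Lambda^2$.

For the lower bound, first let $M_1\Lambda\le|Q|\le T_0^a$, with $M_1$ a large constant. The region $|\omega|\le\pi\Lambda$, $|e_k|\le\Lambda$ has measure $\gtrsim\Lambda^2$, and $|G|\gtrsim1/\Lambda$ on it. On a fixed fraction of this region, $\rho(K-Q)\gtrsim|Q|$. Take all of it if $|\nu|\ge|q|$, and otherwise the arcs where $|\hat q\cdot\nabla\xi|$ is bounded below. There $|G(K-Q)|\le|G(K)|/2$, so $\psi\gtrsim1$.

For smaller $Q\ne0$, choose an integer $n$ with $M_1\Lambda\le n|Q|\le2M_1\Lambda$. The triangle inequality in (3) gives $\psi(Q)\ge\psi(nQ)/n^2$, which completes (19).

We can now bound $\delta$ from below, which is where two dimensions matter. Suppose $\delta\le1/2$. Then $\lambda\gtrsim1/L$, and $\lambda\chi(q,0)\ge1/4$ on the disc. Equations (11) and (19) give

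$$\Lambda^2\ge\Delta^2\gtrsim\frac TL\int_{|q|\le q_0}\frac{d^2q}{\delta+q^2/\Lambda^2}\gtrsim\frac{T\Lambda^2}L\ln\Big(1+\frac{q_0^2}{\delta\Lambda^2}\Big).\tag{20}$$

Hence $\ln(1/\delta)\lesssim L/T\ll T^{-2}$. This proves the first condition in (12) and the upper bound in (10).

It remains to bound $R$. For a solution, $R=R_2+R'$, where

$$R_2=\lambda^2\int_Q\chi(Q)\bar G(K-Q),\qquad R'=\int_QD'(Q)\bar G(K-Q).$$

Here $D'=-\lambda^2\chi$ on the static disc, and $D'=D-\lambda^2\chi$ elsewhere.

For $|Q|\ge T_0^a$, use $\varepsilon\le(\eta b/|q|)^{1/2}$ in (18) to get

$$|D'|\le2\lambda^3|\chi|^2\lesssim L^{-3}\,[1+L^2(\eta b)^{1/2}]\,|q|^{-1/2}(1+|\nu|)^{-1}.$$

By (14) and (17), this region contributes $O(L^{-21/8})$ to $R'$ and $O(L^{-13/8})$ to $\partial R'$.

For $|Q|<T_0^a$, Eq. (19) gives $|D'|\lesssim1+\Lambda^2/|Q|^2$ off the disc, while $|D'|\lesssim1$ on it. The constant term contributes $O(LT_0^a)$ to both $R'$ and $\partial R'$. The singular term contributes $O(\Lambda)$ on each of the $O(L)$ dyadic annuli above $q_0$, by (14) and the middle bound of (17). Both contributions are exponentially small in $L$.

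The term $R_2$ is a convolution of three Green's functions. Using $\varepsilon\le b/|q|$ in (18), and then (17), we have

$$\int_Q\frac{\chi^\sharp(Q)}{\rho(K-Q)}\lesssim1+Lb^{1/2}.$$

This bounds $R_2/\lambda^2$. For its derivative we use the overlapping-loop idea of Ref. [9]. With smooth cutoffs in $\rho$, split each $G$ into pieces $G_s$ supported on $s/2\le\rho\le2s\le c_0$, with $s$ dyadic, and a top piece supported on $\rho\gtrsim1$. Then $|G_s|\lesssim1/s$, and $|\partial G_s|\lesssim s^{-2}$ with support in $B_{6s}$.

In each term, route $K$ through the line of highest scale. Terms containing a top piece are bounded by the last display. For scales $s_1\ge s_2\ge s_3$, integrate the second line with (16). This gives a factor $s_2^2(s_1+b)^{1/2}|q|^{-1/2}$, with $q=\pm k\pm k_3$, where $k_3$ is the momentum of the third line. By Lemma 2, the integral of $|q|^{-1/2}$ over that line is $\lesssim s_3^2$. The term is therefore $\lesssim(s_2s_3/s_1^2)(s_1+b)^{1/2}$, and the sum over scales is $\lesssim1+Lb^{1/2}$. Altogether,

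$$|R|\lesssim L^{-15/8}\ll b,\qquad|\partial R|\lesssim L^{-13/8}\ll\eta.\tag{21}$$

This proves the claim.

Existence now follows from a fixed-point argument. In the norm of Theorem 1, the causal self-energies of finite norm form a closed convex set, by normality. The set $\mathcal O$ is bounded and relatively open. By Lemma 1, the right side of (2) maps $\overline{\mathcal O}$ into causal self-energies.

This map is continuous and compact. Indeed, at fixed $T$ we have $|D|\le C_T(1+|\nu|)^{-1/2}$ and $|\nabla G|\le C_T\omega^{-2}$, and $\nabla D$ is bounded. The images thus have bounded second $k$-derivatives, with one derivative placed on $D$ and one on $G$. They also decay uniformly in $C^1$ as $|\omega|\to\infty$.

The fixed-point index of a compact map of a closed convex set is constant along a homotopy with no fixed points on the relative boundary [10]. At $\lambda=0$ the map is zero and the index is 1. So there is a solution in $\mathcal O$ at $\lambda=g$. The claim also shows that a continuous path of solutions starting at $(0,0)$ stays in $\mathcal O$.

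To identify $\Delta$, set $\lambda=g$ in (15). There are two cases.

- If $\delta/g\le T$, then $\Phi(\Delta/T)=\ln(T_0/T)+o(1)$. Continuity of $\Phi^{-1}$, together with (7) when $T/T_0\to0$, gives $\Delta=\Delta_*+o(T_0)$.
- If $\delta/g>T$, then $\Delta\le q_0$. Positivity of $\delta$ forces $\ln(T_0/T)\le o(1)$, so both $\Delta$ and $\Delta_*$ are $o(T_0)$.

This completes part 1).

For $T\le\theta T_0$ we now know that $\Delta\asymp\Lambda\asymp T_0$, with constants depending also on $\theta$. The lower bound in (19) gives $\Delta^2\lesssim T\Lambda^2\ln(2+g/(\delta\Lambda^2))$. Hence $\ln(1/\delta)\gtrsim1/T$, which completes part 3).

We come to the DOS. Let $H(\zeta)=\int N(dE)/(\zeta-E)$. Since $|\operatorname{Im}G(k,\pi T)|\lesssim Tw$,

$$\frac{N([-\pi T,\pi T])}{2\pi T}\le-\operatorname{Im}H(i\pi T)\lesssim\frac T\Lambda\ln\Big(2+\frac\Lambda T\Big).$$

This is the second bound in (9).

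For the profile, note that $\mathcal G(i\omega-x;\Delta)$ continues to

$$\frac{2}{(\zeta-x)\big[1+\sqrt{1+4\Delta^2/(x^2-\zeta^2)}\,\big]}.$$

For $\Delta>0$ this is the Stieltjes transform of

$$A(x,E)=\frac{|E+x|}{2\pi\Delta^2}\sqrt{\frac{4\Delta^2+x^2-E^2}{E^2-x^2}},\qquad x^2<E^2<x^2+4\Delta^2.\tag{22}$$

The substitution $x=|E|\cos\alpha$ gives $\int A\,dx=F(E/\Delta)$. For $\Delta=0$ the spectral measure is a point mass at $x$, and its integral over $x$ is flat.

Take any sequence $g\to0$ along which $T/\Lambda$ converges, and Matsubara frequencies $\omega,\omega'$ of order $\Lambda$. By (8),

$$H(i\omega)-H(i\omega')=N_0\int dx\,\big[\mathcal G(i\omega-x;\Delta)-\mathcal G(i\omega'-x;\Delta)\big]+o(1).$$

The error in (8) integrates to $O(\eta L)$. The bracket is $O(\Lambda/(x^2+\Lambda^2))$, which lets us replace the level density by $N_0$. The same argument applies to $\operatorname{Im}H(i\omega')$ alone.

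The functions $H(\Lambda\zeta)-\operatorname{Re}H(i\omega')$ thus form a normal family. Their limit is fixed on an arithmetic progression on the imaginary axis, or on the whole positive imaginary axis if $T/\Lambda\to0$. Either set determines it. Hence the rescaled measures converge on intervals, to $N_0F$ for $T\le\theta T_0$ and to $N_0$ for $T\ge T_0$. The same reasoning applied to $G$ at $e_k=0$ gives (22) with $x=0$, the semicircle. Theorem 1 is proved. ∎

Finally, we consider the Thouless criterion at arbitrary coupling. Heuristic and finite-lattice arguments against it in two dimensions are known [6,11]. On the infinite lattice the missing step is that $\psi(q,0)=O(q^2)$ for the self-consistent $G$. Since a diverging T-matrix could leave a Bose condensate term behind, we allow for one.

**Theorem 2.** *Let $g>0$, $T>0$ and $\mu$ be arbitrary. Suppose that $\Sigma$ is causal, $g\chi(0)\le1$, $D(\cdot,0)$ is integrable, and*

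$$\Sigma=-\Delta_c^2\bar G+\Sigma_r,\qquad\Sigma_r(K)=-\int_QD(Q)\bar G(K-Q),\tag{23}$$

*with a constant $\Delta_c^2\ge0$. Then $g\chi(0)<1$.*

*Proof.* Constants here may depend on the solution. By Lemma 1, $\operatorname{Im}\Sigma_r\le0$ for $\omega>0$. As in the stability theory of Dyson equations [12], the imaginary part of $G^{-1}$ then gives

$$1-\Delta_c^2|G|^2\ge|\omega||G|^2/|\operatorname{Im}G|\ge|\omega||G|\ge c>0.$$

Write $\delta_qf(k)=f(k+q)-f(k)$. Subtracting Dyson's equation at the two momenta yields

$$|\delta_qG|\le c^{-1}\omega^{-2}\big(4|q|+|\delta_q\Sigma_r|\big).$$

In particular $X(q)=T\sum_\omega\sup_k|\delta_qG|$ is finite.

For $\nu\ne0$, the sign change of $\operatorname{Im}G$ at $\omega=0$ gives $\psi(Q)\ge\tfrac12T\int|\operatorname{Im}G(k,\pi T)|^2d^2k/(2\pi)^2>0$. Also $\chi\to0$ uniformly as $|\nu|\to\infty$. So for any $\epsilon>0$, each $D(\cdot,\nu)$ is within $\epsilon$ in $L^1$ of a trigonometric polynomial, which may be taken to be zero for all but finitely many $\nu$. This gives $|\delta_q\Sigma_r|\le\epsilon X(q)+C_\epsilon|q|$.

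Since $T\sum_\omega\omega^{-2}=1/(4T)$, the choice $\epsilon=2cT$ yields $X(q)\le C|q|$. Hence $\psi(q,0)\le X^2/(2T)\le Cq^2$. If $g\chi(0)=1$, then $D(q,0)=g\chi(q,0)/\psi(q,0)\ge c'/q^2$ near $q=0$. This is not integrable in two dimensions, a contradiction. ∎

Theorem 2 includes $U/t=-4$. The divergence reported in Ref. [1] on a $22\times22$ lattice therefore cannot be a solution of the infinite-lattice equations at the Thouless point.

In conclusion, the fully self-consistent T-matrix theory has a pseudogap at arbitrarily weak attraction. It opens at the BCS temperature, and the solution stays normal down to any power of that temperature. The depletion appears in the DOS while the spectral function on the Fermi curve keeps a single peak, so the findings of Refs. [1,4] and the argument of Ref. [5] are compatible.

These theorems concern the T-matrix equations, not the Hubbard Hamiltonian, for which vertex corrections and the Kosterlitz–Thouless transition also matter. Theorem 1 does not assert uniqueness and excludes half filling. Its coupling threshold is not explicit, so it does not establish the pseudogap at $U/t=-4$.
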